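\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf On the mass and angular momentum of $4+1$ dimensional initial data with a single rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asymptotically flat, maximal initial data for the five-dimensional Einstein equations with a connected trapped boundary and one rotational Killing field, which generates a free circle action. We prove that the ADM mass and the angular momentum satisfy $m^3\geq cJ^2$ for a universal constant $c>0$. Earlier bounds of this kind require two commuting rotations. We replace the mass functional on a two-dimensional orbit space by a weighted area functional on a three-dimensional one. We also show that, under our hypotheses, $c$ must be smaller than the extreme Myers-Perry value $27\pi/32$.
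\end{abstract}

\section{Introduction}

In $3+1$ dimensions, one rotational symmetry suffices both to conserve angular momentum and to bound it by the mass. This is Dain's inequality $m\geq\sqrt{|J|}$ for maximal data \cite{Dain}. In $4+1$ dimensions one rotation still gives a conserved angular momentum, but the known bounds use two.

With $U(1)^2$ symmetry, Gibbons and Holzegel \cite{GH} extended Brill's positive mass formula. Alaee and Kunduri \cite{AK} constructed a mass functional for $t-\phi^i$ symmetric data and proved its positivity for a class of rod structures containing that of the Myers-Perry solution \cite{MP}. For this rod structure, and data in generalized Brill coordinates, Alaee, Khuri and Kunduri \cite{AKK1} obtained the sharp inequality
\begin{equation}\label{AKK}
m^3\geq \frac{27\pi}{32}\left(|J_1|+|J_2|\right)^2 .
\end{equation}
There are now versions for black rings \cite{AKK2} and for horizon area \cite{AK2}, and a mass comparison theorem for general toric rod structures \cite{AKK3}. All these arguments use a two-dimensional orbit space, on which the mass reduces to an energy integral. With a single Killing field the orbit space is three-dimensional and this reduction is unavailable.

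Our goal is to remove the second symmetry. We keep only the rotation $\xi=\partial_{\phi^1}+\partial_{\phi^2}$, which generates the Hopf action at infinity. Its angular momentum is $J=J_1+J_2$ when both $J_i$ are defined.

\begin{theorem}\label{main}
There is a universal constant $c>0$ with the following property. Let $(\Sigma,h,K)$ be a four-dimensional, asymptotically flat, maximal initial data set with nonnegative energy density, connected weakly trapped boundary and $b_1(\Sigma)=0$. Suppose that it is invariant under a free circle action which is the Hopf action at infinity, and that the momentum density along the generator vanishes. Then
\begin{equation}\label{ineq}
m^3\geq c\,J^2 .
\end{equation}
\end{theorem}

The hypotheses are made precise in Section \ref{hyp}. They allow $\Sigma\cong[0,\infty)\times S^3$, and the conclusion extends to complete data with a second asymptotically flat or cylindrical end (Corollary \ref{complete}). No $t-\phi^i$ symmetry, special coordinates or closeness to a stationary solution is assumed. As far as we know, this is the first mass-angular momentum inequality for asymptotically flat $4+1$ dimensional data with only one Killing field.

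Our constant is not explicit, and for the data covered by \eqref{AKK} that inequality is stronger. Some loss is unavoidable, as we show in Appendix \ref{appMP}.

\begin{proposition}\label{notsharp}
There are data satisfying the hypotheses of Theorem \ref{main} with $m^3<\frac{27\pi}{32}J^2$.
\end{proposition}

The proof of Theorem \ref{main} begins with the usual Kaluza-Klein reduction. The length of $\xi$ becomes a dilaton, the Hopf bundle a magnetic charge, and $J$ an electric charge. We then conformally change the orbit space so that its end is a cylinder. With a suitable weight at a scale $L$ larger than a fixed multiple of $m$, there is an area-minimizing sphere, and this sphere is almost round. Onofri's inequality controls the dilaton on it, and stability gives $J^2\leq CL^3$.

Several ingredients come from earlier work. Stable minimal surfaces and the simplification of the end are used as in Schoen and Yau \cite{SY1,SY2}. Bounding a flux by stability and the Cauchy-Schwarz inequality is the argument behind the area-charge inequality \cite{Gib,DJR}. Green's functions were used to prove positive mass in \cite{AMO}, and with a drift in \cite{MO}. Khuri and Wang \cite{KW} used reduction along one circle action to bound the mass of asymptotically locally flat manifolds. The main new ingredients are equation \eqref{pde} and identity \eqref{key}.

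Section 2 describes the data and their reduction. Section 3 constructs the weighted area functional and its minimizer, and Section 4 shows that the minimizer is almost round. The mass bound is proved in Section 5. We close with a discussion of the hypotheses.

\section{Initial data with one rotational isometry}

\subsection{Hypotheses}\label{hyp}

All data are smooth. We assume the following.
\begin{enumerate}
\item $(\Sigma,h)$ is a connected oriented Riemannian four-manifold with $b_1(\Sigma)=0$ and compact connected boundary. The mean curvature $H=\dv\nu$ of the boundary, for the unit normal $\nu$ pointing into $\Sigma$, satisfies $H\leq0$.
\item The complement of a compact set is identified with the exterior of a ball in $\mathbb{R}^4=\mathbb{C}^2$. There $h-\delta_4=O_2(r^{-\tau})$ and $K=O(r^{-1-\tau})$ for some $\tau>1$, and $R_h$ is integrable. We may take $\tau<3/2$.
\item $U(1)$ acts freely on $\Sigma$, preserving $h$ and $K$. In the end it acts on $\mathbb{C}^2$ by scalar multiplication. Its generator of period $2\pi$ is $\xi$.
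\item $\operatorname{Tr}_hK=0$, $\;16\pi\mu\equiv R_h-|K|^2\geq0$, and $(\dv K)(\xi)=0$.
\end{enumerate}
Vacuum maximal data satisfy condition 4. The mass and angular momentum are
\begin{equation}
m=\frac1{16\pi}\lim_{r\to\infty}\int_{S^3_r}(\partial_ah_{ab}-\partial_bh_{aa})\nu^b,\qquad
J=\frac1{8\pi}\int_{S^3_r}K(\xi,\nu).
\end{equation}
The second integral is independent of $r$, since $K(\xi,\cdot)$ is divergence free.

\subsection{Geometry of the orbit space}

The orbit space $\B=\Sigma/U(1)$ is an oriented three-manifold with one end, connected boundary and $b_1(\B)=0$. Let $\bar h$ be the quotient metric, and put
\begin{equation}
V=|\xi|,\qquad \varphi=\log V,\qquad \gamma=V\bar h .
\end{equation}
Let $F$ be the curvature of the connection $V^{-2}h(\xi,\cdot)$. Orient $\B$ so that $F$ has flux $2\pi$ through the spheres at infinity. The submersion formula and the conformal change formula give
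\begin{equation}
R_h=R_{\bar h}-2\frac{\Delta_{\bar h}V}{V}-\frac12V^2|F|_{\bar h}^2,\qquad
VR_\gamma=R_{\bar h}-2\Delta_{\bar h}\varphi-\frac12|\td\varphi|^2_{\bar h},
\end{equation}
where $|e^1\wedge e^2|=1$ for an orthonormal coframe. From now on, norms and operators on $\B$ refer to $\gamma$ unless stated otherwise. In terms of the one-form $\beta=\frac12V^{3/2}\star F$ we obtain
\begin{equation}\label{red}
\frac12R_\gamma=\frac{R_h}{2V}+\frac34|\td\varphi|^2+|\beta|^2,\qquad
\dv\beta=\frac32\,\beta\cdot\td\varphi .
\end{equation}
The second equation says that $e^{-3\varphi/2}\beta$ is divergence free. Its flux is $\pi$. The boundary of $\B$ has mean curvature $V^{-1/2}H\leq0$.

The horizontal part of $K(\xi,\cdot)$ descends to a one-form $P$ on $\B$. By condition 4 the two-form $\E=V\star_{\bar h}P$ is closed, and its flux is $4J$ up to sign. Moreover
\begin{equation}\label{KE}
R_h\geq|K|^2\geq 2V^{-2}|P|^2_{\bar h}=2V^{-2}|\E|^2 .
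\end{equation}

\subsection{Behaviour at the asymptotically flat end}

We simplify the end by the standard density argument \cite{SY2}, keeping the form $\E$ fixed. Let $\chi(r/\rho)$ be a cutoff equal to $1$ for $r\leq\rho$ and to $0$ for $r\geq2\rho$. Set
\[
h_\rho=\chi h+(1-\chi)\delta_4,\qquad f_\rho=R_{h_\rho}-\chi R_h-(1-\chi)|K|_h^2 .
\]
Then $f_\rho$ is supported in $r\geq\rho$. It is $O(\rho^{-2-\tau})$ for $r\leq2\rho$ and $O(r^{-2-2\tau})$ beyond.

For large $\rho$ the problem
\[
-6\Delta_{h_\rho}\Phi+f_\rho\Phi=0,\qquad \partial_\nu\Phi|_{\partial\Sigma}=0,\qquad \Phi\to1
\]
has a unique solution. It is invariant, and $\Phi=1+O(\rho^{-\tau})$ uniformly. The metric $\Phi^2h_\rho$ has boundary mean curvature at most $0$ and scalar curvature at least $\Phi^{-2}|K|^2_h$. Its mass is $-\frac1{16\pi}\int f_\rho\Phi$. This tends to $m$, because the integral of $R_{h_\rho}$ over $\rho\leq r\leq2\rho$ is, up to $o(1)$, the difference $0-16\pi m$ of the two ADM integrals.

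The new metrics converge uniformly to $h$, so \eqref{KE} survives with the factor $2$ replaced by $1$. It therefore suffices to prove \eqref{ineq} when
\begin{equation}\label{scal}
\frac12R_\gamma\geq\frac34|\td\varphi|^2+|\beta|^2+\frac12e^{-3\varphi}|\E|^2
\end{equation}
and, outside a compact set,
\begin{equation}
h=\Phi^2\delta_4,\qquad \Phi=1+\frac{2m}{3\pi r^2}+O_1(r^{-2\tau}).
\end{equation}
Let $y=\log r$, and let $\gamma_c$ be the product of $\td y^2$ with the round two-sphere of area $\pi$. In the end,
\begin{equation}\label{end}
\gamma=e^{3\varphi}\gamma_c,\qquad \varphi=y+\log\Phi,\qquad \beta=\td y .
\end{equation}

\section{A weighted area functional}

\subsection{An equation for the weight}

Let $0<\alpha\leq1/200$ be a parameter, to be fixed independently of the data, and put
\[
\lambda=\frac32+\alpha,\qquad a=\frac12-\alpha .
\]
Thus $\lambda+a=2$. Fix once and for all a smooth function $\Gamma:\mathbb{R}\to\mathbb{R}$, bounded above, such that
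\begin{equation}\label{Gamma}
\Gamma(\sigma)=\sigma\ \text{ for }\sigma\leq1,\qquad 0\leq\Gamma'\leq1,\qquad \Gamma+3(1-\Gamma')^2\leq\sigma .
\end{equation}
For example, take $\Gamma=\sigma-\omega^2$. Here $\omega(\sigma)$ vanishes for $\sigma\leq1$ and satisfies $0\leq\omega'\leq\frac14$ and $\omega\omega'\leq\frac12$, with $\omega\omega'=\frac12$ for large $\sigma$.

Given a function $u$ on $\B$, define
\begin{equation}\label{defs}
\sigma=\varphi-u,\quad T=\td u,\quad D=\td\sigma,\quad X=\frac{\lambda T+a\beta}{2},\quad Y=\td\varphi-\beta .
\end{equation}
We consider the equation
\begin{equation}\label{pde}
\Delta u=\frac32|T|^2-\frac1\lambda\Big(\frac{3a}2\beta+2\alpha\Gamma'(\sigma)X\Big)\cdot D-\frac a4|Y|^2 .
\end{equation}
For Euclidean data $u=\log r$ is a solution, and $e^{-3u}\gamma$ is the cylinder $\gamma_c$.

Solutions have two useful properties. First, \eqref{red} and \eqref{pde} give
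\begin{equation}\label{current}
\dv\left(e^{-3u/2+\alpha\Gamma(\sigma)}X\right)=-\frac{a\lambda}{8}\,e^{-3u/2+\alpha\Gamma(\sigma)}|Y|^2\leq0 .
\end{equation}
Second, the quantity
\[
\Pc_0\equiv\frac34|\td\varphi|^2+|\beta|^2+3\Delta u-\frac94|T|^2,
\]
which bounds the scalar curvature of $e^{-3u}\gamma$ from below, satisfies
\begin{equation}\label{key}
\Pc_0=\frac6\lambda|X|^2+\frac{4\alpha}\lambda|\beta|^2+\frac{3a}4|Y|^2+\frac{3\alpha}2|D|^2+\frac{6\alpha}\lambda(1-\Gamma')\,X\cdot D .
\end{equation}

To check this, let $Z=T-\beta$, so that $X=\beta+\frac\lambda2Z$ and $Y=D+Z$. Since $\frac{3a}2\beta+2\alpha X=\lambda(a\beta+\alpha T)$, substitution of \eqref{pde} yields
\[
\Pc_0=3|T|^2+|\beta|^2+\frac34|D|^2+3a\,Z\cdot D-\frac{3a}4|Y|^2+\frac{6\alpha}\lambda(1-\Gamma')X\cdot D .
\]
Expanding in $\beta$ and $Z$ shows that
\begin{align}
3|T|^2+|\beta|^2&=\frac6\lambda|X|^2+\frac{4\alpha}\lambda|\beta|^2+\frac{3a}2|Z|^2,\nonumber\\
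|T|^2&=\frac2\lambda|X|^2-\frac a\lambda|\beta|^2+\frac a2|Z|^2 .\label{T2}
\end{align}
The first of these, together with $|Z|^2+2Z\cdot D=|Y|^2-|D|^2$, proves \eqref{key}. The second will be used in Section 4.

The parameter $\alpha$ produces the term $|D|^2$ in \eqref{key}, which controls the dilaton. The price is the factor $e^{\alpha\Gamma(\sigma)}$ in the current \eqref{current}. The truncation $\Gamma$ keeps this factor below $1+O(\alpha)$.

\subsection{Existence and boundary behaviour}

\begin{proposition}\label{exist}
Equation \eqref{pde} has a smooth solution with $\partial_\nu u>0$ on $\partial\B$. As $y\to\infty$ it satisfies $|\td\sigma|_{\gamma_c}\to0$ and
\begin{equation}\label{asym}
\sigma=\Big(\frac{m}{3\pi}+\ell\Big)e^{-2y}+o(e^{-2y}),
\end{equation}
where $\ell$ is a function of mean zero on the two-sphere.
\end{proposition}

\begin{proof}
We use two standard facts about equations $\Delta u=\mathcal F(x,\td u)$ with $|\mathcal F|\leq C(1+|\td u|^2)$. On a compact domain, the Dirichlet problem has a solution between any ordered pair of Lipschitz weak sub- and supersolutions that enclose the boundary values \cite{BMP}. Bounded solutions obey local $W^{2,p}$ estimates, for all $p<\infty$, depending only on their bound and on $C$ \cite{LU}.

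Replace $\Gamma'(\sigma)$ in \eqref{pde} by a given continuous function $w:\B\to[0,1]$, and write the resulting equation as $\Delta u=\mathcal F_w(x,\td u)$. The constants in this proof may depend on the data, but not on $w$.

\emph{Step 1: barriers.} In the end put $v=u-y$. By \eqref{end} the equation becomes
\begin{equation}\label{veq}
\Delta_{\gamma_c}v-W\partial_yv=-WY(\partial_y)+\Big(\frac32+\alpha w\Big)\,\td v\cdot(\td v-Y)-\frac a4|Y|^2,
\end{equation}
with norms taken in $\gamma_c$, where
\[
W=2-\frac{2\alpha(1-w)}{\lambda},\qquad Y=-\frac{4m}{3\pi}e^{-2y}\td y+O(e^{-2\tau y}).
\]
Hence there is $y_1>0$ such that, for $y\geq y_1$ and all small $\delta\geq0$, the function $-e^{-y}+\delta y$ is a strict supersolution of \eqref{veq} and its negative is a strict subsolution. Constants may be added to either.

On all of $\B$ we have
\[
\mathcal F_w(x,0)=-a\Big(\frac{3/2+\alpha w}{\lambda}\,\beta\cdot\td\varphi+\frac14|\td\varphi-\beta|^2\Big)\leq0,
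\]
because the coefficient of $\beta\cdot\td\varphi$ lies in $[0,1]$. So constants are subsolutions for $u$. A global subsolution $u_-$ is given by $\max(0,\,y+e^{-y}-y_1-2)$ for $y\geq y_1$ and by $0$ elsewhere.

On the compact region bounded by $y=y_1+1$ we have $\mathcal F_w(x,T)\geq|T|^2-C$. Solve $\Delta z=Cz$ there, with $z=1$ on $\partial\B$ and $z=0$ at $y=y_1+1$. Then $-\log z$ is a nonnegative supersolution which tends to $+\infty$ at $y=y_1+1$. For large $C'$, join it to $y-e^{-y}+C'$ by taking the minimum of the two on $y_1\leq y<y_1+1$. This gives a global supersolution $u_+\geq u_-$.

Solving on an exhaustion of $\B$, we obtain a solution $u_w$ with $u_-\leq u_w\leq u_+$. In particular $u_w=0$ on $\partial\B$, and $u_w-y$ is bounded in the end, uniformly in $w$.

\emph{Step 2: the limit at infinity.} Let $v$ be a bounded solution of \eqref{veq}. Compare it with the barriers of Step 1 and let $\delta\to0$. For $y_2\geq y_1$, the values of $v$ on $\{y\geq y_2\}$ then lie within $e^{-y_2}$ of its range on $\{y=y_2\}$.

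The gradient of $v$ is bounded. So $v$ solves a linear equation with bounded drift, no zeroth order term and source $O(e^{-2y})$. Apply Harnack's inequality to $\sup v-v$ and $v-\inf v$, with extrema taken over $\{y\geq y_2\}$. We find
\[
\operatorname*{osc}_{y\geq y_2+1}v\leq\vartheta\operatorname*{osc}_{y\geq y_2}v+Ce^{-y_2},\qquad \vartheta<1 .
\]
Thus $v$ tends to a constant $v_\infty$ and $\td v\to0$, both exponentially. For $u_w$ the rate is uniform in $w$.

This also shows that $u_w$ is the only solution with $u=0$ on $\partial\B$ and $u-y$ bounded. The difference of two such solutions solves a homogeneous linear equation without zeroth order term, for which $y$ is a supersolution far out. Its extrema are therefore attained in a compact region, and the strong maximum principle makes it vanish.

\emph{Step 3: a fixed point.} Consider the map
\[
w\longmapsto\Gamma'\big(\varphi-u_w+v_\infty(w)\big)
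\]
on $C(\B;[0,1])$, with the topology of locally uniform convergence. The estimates above and uniqueness show that it is continuous and has relatively compact image. By the Schauder-Tychonoff theorem it has a fixed point $w$.

Then $u=u_w-v_\infty(w)$ solves \eqref{pde}, is smooth by elliptic regularity, and has $\sigma\to0$. It attains its minimum at every point of $\partial\B$. Since $\mathcal F_w(x,0)\leq0$, the Hopf lemma gives $\partial_\nu u>0$.

\emph{Step 4: the expansion.} Far out we have $w=1$, and $v=u-y$ decays exponentially. Equation \eqref{veq} reads
\[
\Delta_{\gamma_c}v-2\partial_yv=\frac{8m}{3\pi}e^{-2y}+O\big(|\td v|^2+e^{-2y}|\td v|+e^{-2\tau y}\big).
\]
The decaying homogeneous solutions are $e^{-2ly}$ times spherical harmonics of degree $l\geq1$. Separate variables and improve the decay rate finitely many times through the quadratic term. This gives $v=(\frac m{3\pi}-\ell)e^{-2y}+o(e^{-2y})$, with $\ell$ a harmonic of degree one. Since $\sigma=\log\Phi-v$, we obtain \eqref{asym}.
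\end{proof}

By \eqref{end} and Proposition \ref{exist}, the current in \eqref{current} has flux $\pi$ at infinity. Its flux through any closed surface that separates $\partial\B$ from infinity is therefore at least $\pi$.

\subsection{The functional and its minimizer}

Let $0<\epsilon\leq\alpha$ be a second parameter. Choose any $L\geq0$ with
\begin{equation}\label{L}
\pi\epsilon L>m .
\end{equation}
Define
\begin{equation}
s=Le^{-2u},\qquad \theta(u)=-\frac{s+s^2}{1+s^2},\qquad \psi=-3u+\epsilon\theta(u),\qquad \gamma'=e^{\psi}\gamma .
\end{equation}
Our functional is area with respect to $\gamma'$. Primes on $\theta$ denote derivatives in $u$. With $\bar s=\min(s,1)$ we have
\begin{equation}\label{theta}
|\theta|+|\theta'|+|\theta''|+|\theta'''|\leq C\bar s,\qquad \theta-\tfrac14\theta''=3s^2+O(s^3).
\end{equation}
From here on, $C$ denotes a universal constant and $C_\alpha$ a constant depending only on $\alpha$. Neither depends on the data or on $L$. We take $\epsilon$ small in terms of $\alpha$ alone.

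\begin{lemma}\label{min}
There is a closed, connected, two-sided stable minimal surface $S$ in $(\B,\gamma')$ which separates $\partial\B$ from infinity and has area $A<\pi$.
\end{lemma}

\begin{proof}
In the end, $\gamma'=e^{3\sigma+\epsilon\theta}\gamma_c$. By \eqref{asym} the level sets of $y$ have area
\[
\pi\Big(1+\Big(\frac m\pi-\epsilon L\Big)e^{-2y}+o(e^{-2y})\Big).
\]
By \eqref{L}, one of them has area $A_0<\pi$. Also $\partial_\nu\psi=(-3+\epsilon\theta')\partial_\nu u<0$, so $\partial\B$ has negative mean curvature in $\gamma'$ and is a strict barrier.

For large $n$, truncate $\B$ at $y=n+1$. Enlarge the metric on $n\leq y\leq n+1$ so that the outer boundary is a strict barrier as well. Minimizing area in the homology class of $\partial\B$ gives a smooth embedded oriented surface $S_n$ in the interior, of area at most $A_0$.

Since $b_1(\B)=0$, each component of $S_n$ separates. Since $\partial\B$ is connected, each component is homologous to $0$ or to $\pm\partial\B$. Minimality therefore forces $S_n$ to be connected, with multiplicity one.

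Choose $y_2$ so that $e^{3\sigma+\epsilon\theta}>A_0/\pi$ for $y\geq y_2$. Projection to the two-sphere shows that $S_n$ cannot lie entirely in $\{y\geq y_2\}$. The end is asymptotically cylindrical, so the lower density bound for minimizers gives a fixed positive area in each unit band that $S_n$ crosses. Hence $y$ is bounded above on $S_n$, independently of $n$. For large $n$ we take $S=S_n$.
\end{proof}

\section{Stability of the minimizer}

\subsection{The scalar curvature}

By \eqref{scal},
\begin{equation}\label{Rprime}
\frac12e^{\psi}R_{\gamma'}=\frac12R_\gamma-\Delta\psi-\frac14|\td\psi|^2\geq\Pc_\epsilon+\frac12e^{-3\varphi}|\E|^2,
\end{equation}
where
\[
\Pc_\epsilon=\Pc_0+\epsilon\theta'\Big(\frac32|T|^2-\Delta u\Big)-\epsilon\theta''|T|^2-\frac{\epsilon^2}4\theta'^2|T|^2 .
\]
Using \eqref{pde}, \eqref{T2}, \eqref{theta} and $Z=Y-D$, we find
\begin{align*}
\Pc_\epsilon\geq\Pc_0&-\epsilon\theta''\Big(\frac2\lambda|X|^2-\frac a\lambda|\beta|^2\Big)-C\epsilon^2\bar s^2\big(|X|^2+|\beta|^2\big)\\
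&-C\epsilon\bar s\Big((|X|+|\beta|)|D|+|Y|^2+|D|^2\Big).
\end{align*}

Put $b=(1-\Gamma'(\sigma))^2\leq1$. The last term of \eqref{key} is at least $-\frac\alpha4|D|^2-\frac6\lambda\cdot4\alpha b|X|^2$. Applying Young's inequality to the other cross term, and taking $\epsilon$ small, we get
\begin{align*}
\Pc_\epsilon\geq{}&\frac6\lambda\Big(1-4\alpha b-\frac{\epsilon\theta''}3-C_\alpha\epsilon^2\bar s^2\Big)|X|^2
+\frac{4\alpha}\lambda\Big(1+\frac{a\epsilon\theta''}{4\alpha}-C_\alpha\epsilon^2\bar s^2\Big)|\beta|^2\\
&+\frac14|Y|^2+\frac{6\alpha}5|D|^2 .
\end{align*}
Consequently there is a constant $C_1=C_1(\alpha)$ such that, for small $\epsilon$,
\begin{equation}\label{Pe}
\Pc_\epsilon\geq\frac6\lambda e^{\eta_1-6\alpha b}|X|^2+\frac{4\alpha}\lambda e^{\eta_2}|\beta|^2+\frac14|Y|^2+\frac{6\alpha}5|D|^2,
\end{equation}
where
\begin{equation}
\eta_1=-\frac{\epsilon\theta''}3-C_1\epsilon^2\bar s^2,\qquad \eta_2=\frac{a\epsilon\theta''}{4\alpha}-C_1\epsilon^2\bar s^2 .
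\end{equation}
These are Lipschitz functions of $u$, with Lipschitz constant at most $C_\alpha\epsilon$. We may assume $|\eta_i|\leq\alpha$.

Introduce the weights $p=3/(2\lambda)$ and $q=\alpha/\lambda$, whose sum is $1$. By \eqref{theta}, if $C_1\epsilon\leq3$ then
\begin{equation}\label{G}
G\equiv\epsilon\theta+p\eta_1+q\eta_2=\epsilon\Big(\theta-\frac14\theta''\Big)-C_1\epsilon^2\bar s^2\geq-C\epsilon s^3 .
\end{equation}
The power $s^3$ is the one that matches the contribution of the angular momentum.

\subsection{The inequality on the surface}

In the rest of the proof, norms, gradients and integrals on $S$ refer to $\gamma'$. Let $X_n$ and $\beta_n$ be the components along the unit normal pointing to infinity, and write $\E|_S=E\,\td A$. The three fluxes give
\begin{equation}\label{flux}
\int_Se^{\alpha\Gamma(\sigma)-\epsilon\theta/2}X_n\geq\pi,\qquad
\int_Se^{-3\sigma/2-\epsilon\theta/2}\beta_n=\pi,\qquad
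\Big|\int_SE\Big|=4|J| .
\end{equation}

The tangential parts of the first three terms in \eqref{Pe} are at least
\[
\mathcal T=3|X^\top|^2+\frac{5\alpha}2|\beta^\top|^2+\frac14|Y^\top|^2 .
\]
We have $D=\frac2\lambda(\beta-X)+Y$ and $T=(2X-a\beta)/\lambda$. The Cauchy-Schwarz inequality and $\alpha\leq1/200$ give
\[
|D^\top|^2\leq\Big(\frac{32}{45\alpha}+5\Big)\mathcal T\leq\frac{3\mathcal T}{4\alpha},\qquad
|T^\top|^2\leq\Big(\frac{2}{45\alpha}+1\Big)\mathcal T\leq\frac{\mathcal T}{4\alpha}.
\]
Thus $\mathcal T\geq\alpha|\nabla\sigma|^2+\alpha|\nabla u|^2$.

Let $\kappa$ be the Gauss curvature of $S$. Stability and the Gauss equation show that the operator $-\Delta_S+\kappa-\frac12R_{\gamma'}$ is nonnegative. Following \cite{FCS}, let $e^f$ be its first eigenfunction, so that $\kappa-\Delta_Sf\geq|\nabla f|^2+\frac12R_{\gamma'}$. With \eqref{Rprime} and \eqref{Pe} this yields
\begin{align}
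\kappa-\Delta_Sf\geq{}&\frac6\lambda e^{\eta_1-6\alpha b}X_n^2+\frac{4\alpha}\lambda e^{\eta_2}\beta_n^2+\frac12e^{-6u-3\sigma+\epsilon\theta}E^2\nonumber\\
&+|\nabla f|^2+2\alpha|\nabla\sigma|^2+\alpha|\nabla u|^2 .\label{surf}
\end{align}
The right side has positive integral by \eqref{flux}. Hence $S$ is a sphere, and the left side integrates to $4\pi$.

\subsection{Almost roundness}

Write $\D(\zeta)=\int_S|\nabla\zeta|^2$, and let $\av{\zeta}$ denote the mean over $S$. Since $\Gamma$ is bounded above and $A<\pi$, the first relation in \eqref{flux} gives
\[
\int_S|X_n|\geq\pi-C\alpha,\qquad \int_SX_n^2\geq\pi-C\alpha .
\]
The first term on the right of \eqref{surf} is at least $(4-C\alpha)X_n^2$. It therefore accounts for all but $C\alpha$ of the total $4\pi$. It follows that
\begin{equation}\label{energy}
\D(\sigma)+\D(u)\leq C,\qquad \D(f)\leq C\alpha,
\end{equation}
and that
\[
\int_S|\kappa-\Delta_Sf-4X_n^2|\leq C\alpha,\qquad \int_SX_n^2\leq\pi+C\alpha .
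\]
Expanding the square gives $\int_S(|X_n|-1)^2\leq C\alpha$. Hence
\begin{equation}\label{round}
\int_S|\kappa-\Delta_Sf-4|+\D(f)\leq C\sqrt\alpha .
\end{equation}

On a sphere satisfying \eqref{round}, Onofri's inequality holds with almost the sharp constant. The following statement is proved in Appendix \ref{appO}.

\begin{lemma}\label{onofri}
For every $\Lambda>0$ there is $\delta>0$ with the following property. Let $S$ be a Riemannian two-sphere carrying a smooth function $f$ with
\[
\int_S|\kappa-\Delta_Sf-4|+\D(f)\leq\delta .
\]
Then every $\zeta\in H^1(S)$ with $\D(\zeta)\leq\Lambda$ satisfies
\begin{equation}\label{ono}
\log\av{e^\zeta}\leq\av{\zeta}+\frac{11}{10}\,\frac{\D(\zeta)}{16\pi}.
\end{equation}
\end{lemma}

\section{The lower bound for the mass}

\subsection{Proof of Theorem \ref{main}}

Define
\[
\zeta_1=2\alpha\sigma-\epsilon\theta-\eta_1,\qquad
\zeta_2=-3\sigma-\epsilon\theta-\eta_2,\qquad
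\zeta_3=6u+3\sigma-\epsilon\theta,
\]
and put $N_i=\int_Se^{\zeta_i}$. By \eqref{energy}, the Dirichlet integrals of $\zeta_1,\zeta_2,\zeta_3$ and $-6u$ are at most a universal constant $\Lambda$, provided $\epsilon$ is small in terms of $\alpha$.

We now fix $\alpha$ so small that \eqref{round} implies the hypothesis of Lemma \ref{onofri} for this $\Lambda$. There is no circularity, because the constants in \eqref{energy} and \eqref{round} do not depend on $\alpha$.

By \eqref{Gamma} we have $2\alpha\Gamma+6\alpha b\leq2\alpha\sigma$. Integrate \eqref{surf}, and apply the Cauchy-Schwarz inequality to each relation in \eqref{flux}. We obtain
\begin{equation}\label{int}
4\pi\geq4\pi^2\Big(\frac p{N_1}+\frac q{N_2}\Big)+\frac{8J^2}{N_3}+2\alpha\D(\sigma)+\alpha\D(u).
\end{equation}
Let $\Omega=p\log\av{e^{\zeta_1}}+q\log\av{e^{\zeta_2}}$. The weighted arithmetic-geometric mean inequality and $A<\pi$ give
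\begin{equation}\label{amgm}
4\pi^2\Big(\frac p{N_1}+\frac q{N_2}\Big)\geq\frac{4\pi^2}{A}e^{-\Omega}>4\pi(1-\Omega).
\end{equation}

The function $\sigma$ cancels from the combination $p\zeta_1+q\zeta_2$, which equals $-G$. Moreover $4\alpha^2p+9q=6\alpha$, so
\[
p\D(\zeta_1)+q\D(\zeta_2)\leq\frac{11}{10}\,6\alpha\,\D(\sigma)+C_\alpha\epsilon^2\D(u).
\]
Lemma \ref{onofri} therefore gives
\[
4\pi\Omega\leq-4\pi\av{G}+\Big(\frac{11}{10}\Big)^2\frac{3\alpha}2\D(\sigma)+C_\alpha\epsilon^2\D(u).
\]
Note that $(11/10)^2\cdot\frac32<2$. Fix $\epsilon$ so that all the earlier requirements hold and $C_\alpha\epsilon^2\leq\alpha$. The gradient terms are then absorbed by those in \eqref{int}. Combining \eqref{int}, \eqref{amgm} and \eqref{G}, we arrive at
\begin{equation}\label{final}
\frac{8J^2}{N_3}<-4\pi\av{G}\leq C\epsilon L^3\av{e^{-6u}} .
\end{equation}

If $m<0$, then $L=0$ is allowed by \eqref{L}, and \eqref{final} is impossible. So $m\geq0$.

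It remains to bound $N_3\av{e^{-6u}}$. Lemma \ref{onofri} gives
\[
N_3\leq Ce^{6\av u+3\av\sigma},\qquad \av{e^{-6u}}\leq Ce^{-6\av u},\qquad N_2\leq Ce^{-3\av\sigma}.
\]
On the other hand, \eqref{int} gives $N_2\geq\pi q$. Hence $e^{3\av\sigma}\leq C/\alpha$. This is where the magnetic charge of the Hopf bundle bounds the length of the orbits. Inequality \eqref{final} now becomes
\[
J^2\leq\frac{C\epsilon}{\alpha}L^3 .
\]
Letting $L$ decrease to $m/(\pi\epsilon)$ proves \eqref{ineq} with $c=\pi^3\alpha\epsilon^2/C$. Both $\alpha$ and $\epsilon$ were chosen independently of the data. \qed

\subsection{Complete data with two ends}

We call an end $[0,\infty)\times N$ asymptotically cylindrical if $N$ is closed and
\[
h=U^2\td x^2+h_0+O_1(e^{-\delta x})
\]
for some $\delta>0$, where $U>0$ is a function and $h_0$ a metric on $N$. The extreme Myers-Perry slices with both angular momenta nonzero have such an end.

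\begin{corollary}\label{complete}
Inequality \eqref{ineq} holds, with the same constant, if the boundary is replaced by a second end which is asymptotically flat or asymptotically cylindrical and whose coordinate cross-sections are invariant.
\end{corollary}

\begin{proof}
In the flat case, cut the second end along a large coordinate sphere and apply Theorem \ref{main}.

In the cylindrical case, cut at $x=x_1$. The new boundary has $H=O(e^{-\delta x_1})$. Let $v$ be harmonic, equal to $1$ on this boundary and tending to $0$ in the flat end. Its Dirichlet energy is $O(1/x_1)$, so $v\to0$ on compact sets as $x_1\to\infty$.

The function $x-e^{-\delta x/2}$ is superharmonic for $x\geq x_0$, and $v\leq\frac12$ at $x=x_0$ once $x_1$ is large. Comparison gives $\partial_\nu v\leq-c_0/x_1$ on the boundary, for some $c_0>0$ independent of $x_1$.

With $\Phi=1+v\geq1$, the data $(\Phi^2h,\Phi^{-2}K)$ satisfy condition 4 and have the same $J$. Their boundary mean curvature has the sign of $H+\frac32\partial_\nu v$, which is negative for large $x_1$. Their mass is $m+O(1/x_1)$. Apply Theorem \ref{main} and let $x_1\to\infty$.
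\end{proof}

\section{Discussion}

We have shown that in $4+1$ dimensions the mass bounds the Hopf angular momentum without a second Killing field. For data with the Myers-Perry rod structure, this turns the positivity statement of \cite{AK} into a quantitative bound that persists when the $U(1)^2$ symmetry is broken to the Hopf circle.

Known vacuum solutions show that the main hypotheses cannot be dropped.
\begin{itemize}
\item For the Emparan-Reall black rings \cite{ER}, the ratio $J^2/m^3$ is unbounded. Their exterior slices satisfy all our hypotheses except that $\xi$ has a fixed point.
\item The ratio is also unbounded for black Saturns \cite{EF}. There $\xi$ acts freely on the exterior, but the boundary has two components.
\item In odd spacetime dimensions seven and above, the Hopf action is free outside the singly spinning Myers-Perry black hole \cite{MP}, whose angular momentum is unbounded at fixed mass. So the direct analogue of Theorem \ref{main} fails there.
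\end{itemize}

We have not determined the best constant. Our $c$ is ineffective only because Lemma \ref{onofri} is proved by compactness. The examples in Proposition \ref{notsharp} are not vacuum, so it remains possible that $c=27\pi/32$ for vacuum data. A proof would have to use the components of the momentum constraint orthogonal to $\xi$, which play no role here. The case of a single rotation with an axis is also open.

\appendix

\section{Onofri's inequality on almost round spheres}\label{appO}

We prove Lemma \ref{onofri} using three known results.
\begin{itemize}
\item Onofri \cite{On}: on a round two-sphere, $\log\av{e^\zeta}\leq\av\zeta+\D(\zeta)/16\pi$.
\item Brezis and Merle \cite{BM}: on a bounded planar domain, the Dirichlet potential $U$ of a source of $L^1$ norm at most $M$ has $\int e^{t|U|}$ bounded, in terms of $tM$ and the diameter, whenever $tM<4\pi$. The same holds for the mean-zero potential on a round sphere, by Jensen's inequality applied to the Green's function.
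\item Chen and Li \cite{CL}: if $-\Delta w=e^{2w}$ on $\mathbb{R}^2$ and $\int e^{2w}<\infty$, then $e^{2w}|\td z|^2$ is the round metric of curvature $1$ and area $4\pi$.
\end{itemize}

Suppose the lemma fails along a sequence $(S_k,f_k)$ with $\delta_k\to0$. Rescale so that the constant $4$ in the hypothesis becomes $1$. The signed measures $\mu_k=(\kappa_k-\Delta f_k)\td A_k$ have total mass $4\pi$, and $\mu_k-\td A_k\to0$ in total variation. In particular the areas tend to $4\pi$.

Remove a point and write the metric as $e^{2w_k}|\td z|^2$. After a translation and a dilation, the largest area of a unit coordinate disc is $1$, attained by the disc centred at the origin.

Up to a constant, $U_k=w_k+f_k$ is the logarithmic potential of $\mu_k$. So $U_k$ minus its mean over the unit disc is bounded in $W^{1,1}_{\rm loc}$. For large $k$, every unit disc has $|\mu_k|$-measure at most $3/2$. The Brezis-Merle inequality then bounds $e^{8|U_k-\text{mean}|}$ in $L^1_{\rm loc}$. Since $\D(f_k)\to0$, the functions $f_k-\text{mean}$ tend to zero in $H^1_{\rm loc}$, and their exponentials are bounded in every $L^t_{\rm loc}$.

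The normalization on the unit disc controls the additive constants. Along a subsequence, $w_k\to w$ and $e^{2w_k}\to e^{2w}$ in $L^1_{\rm loc}$, with $e^{2w}\in L^3_{\rm loc}$. The limit solves $-\Delta w=e^{2w}$, so it is smooth, and it has finite area. By the theorem of Chen and Li it defines a round sphere, with area element $\td A_0$ and area $4\pi$.

No area is lost in the limit. Hence $\td A_k=\varrho_k\td A_0$ with $\varrho_k\to1$ in $L^1(S^2)$. On this sphere,
\[
\Delta_0\Big(\frac12\log\varrho_k+f_k\Big)\td A_0=\td A_0-\mu_k\longrightarrow0
\]
in total variation. The same exponential estimates, now applied globally, bound $\varrho_k$ in every $L^t$. Therefore $\varrho_k\to1$ in $L^2$.

Let $\zeta$ satisfy $\D\equiv\D(\zeta)\leq\Lambda$, normalized so that $\av\zeta=0$ on $S_k$. The Dirichlet integral is conformally invariant. By the Poincar\'e inequality, the round mean $\bar\zeta$ of $\zeta$ is $o(1)\D^{1/2}$. By the Sobolev and Onofri inequalities,
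\[
\|e^\zeta-1-\zeta\|_{L^2}\leq\|\zeta^2e^{|\zeta|}\|_{L^2}\leq C(\Lambda)\,\D .
\]
Writing $\av{\cdot}_0$ for the round mean, we conclude that
\begin{align*}
\av{e^\zeta}&=1+\av{e^\zeta-1-\zeta}=\av{e^\zeta}_0-\bar\zeta+o(1)\D\\
&\leq e^{\bar\zeta+\D/16\pi}-\bar\zeta+o(1)\D=e^{\D/16\pi}+o(1)\D ,
\end{align*}
uniformly in $\zeta$. This implies \eqref{ono} for large $k$, a contradiction. \qed

\section{Deformed Myers-Perry initial data}\label{appMP}

We prove Proposition \ref{notsharp}. Let $(h,K)$ be the constant-time slice of an extreme Myers-Perry black hole with distinct rotation parameters $a_1,a_2>0$. It is maximal and vacuum, has an asymptotically cylindrical end, and satisfies
\[
m=\frac{3\pi}8(a_1+a_2)^2,\qquad |J|=\frac\pi4(a_1+a_2)^3,\qquad m^3=\frac{27\pi}{32}J^2 .
\]

The one-form $P=K(\xi,\cdot)$ is horizontal, by $t-\phi^i$ symmetry. Decompose $K$ orthogonally as
\[
K=K^\xi+K^\perp,\qquad K^\xi=V^{-2}(\xi^\flat\otimes P+P\otimes\xi^\flat).
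\]
Then $K^\xi$ is trace free, satisfies $(\dv K^\xi)(\xi)=0$, and carries the angular momentum $J$.

The tensor $K^\perp$ does not vanish identically. Indeed $K(\partial_{\phi^i},\cdot)$ is a common multiple of $h_{ij}\td N^j$, where $N^j$ is the shift. So $K=K^\xi$ would force $\td N^1=\td N^2$. But at infinity $N^j$ is asymptotic to a common nonzero multiple of $a_jr^{-4}$.

Choose a smooth invariant function $f_0\not\equiv0$ of compact support, with $0\leq f_0\leq|K^\perp|^2$. Let $v$ be the minimal positive solution of
\[
-6\Delta v+7|K|^2v=f_0 .
\]
It is bounded. It decays exponentially along the cylindrical end, where $|K|^2$ has a nonzero limit. In the flat end it is asymptotic to a positive multiple of $r^{-2}$.

For small $\epsilon>0$, put $\Phi=1-\epsilon v$ and consider the data $(\Phi^2h,\Phi^{-2}K^\xi)$. Since $R_h=|K|^2$, their energy density $\mu$ is given by
\begin{align*}
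16\pi\mu\,\Phi^3&=-6\Delta\Phi+|K|^2\Phi-|K^\xi|^2\Phi^{-5}\\
&=7\epsilon|K|^2v+|K^\xi|^2(\Phi-\Phi^{-5})+|K^\perp|^2\Phi-\epsilon f_0 .
\end{align*}
This is nonnegative, because $\Phi-\Phi^{-5}\geq-7\epsilon v$ and $\Phi\geq\epsilon$ for small $\epsilon$.

The new data satisfy the hypotheses of Corollary \ref{complete}. They have the same $J$ and strictly smaller mass. Cutting off the cylindrical end as in the proof of that corollary gives data with a trapped boundary and $m^3<\frac{27\pi}{32}J^2$. \qed

\end{document}
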